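\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{remark}{Remark}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\cP{\mathcal{P}}

\begin{document}
\title[Pulsating travelling waves: a short proof]{A short proof of the asymptotics and uniqueness of pulsating travelling waves in a periodic environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Ren, Song and Yang on the asymptotics, uniqueness and martingale representation of pulsating travelling waves of the F-KPP equation in a periodic environment, under the same moment conditions. One wave with the required tail is constructed between explicit barriers. A Harnack inequality and the maximum principle then show that every other wave is a time-shift of it. Supercritical and critical speeds are treated together.
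\end{abstract}
\maketitle

\section{Introduction}

Since the work of McKean \cite{Mc}, branching Brownian motion has been used to study the F-KPP equation. Harris \cite{Harris} and Kyprianou \cite{Ky} obtained in this way the existence, asymptotics and uniqueness of travelling waves for a constant branching rate. This paper concerns the periodic equation
\begin{equation}\label{KPP}
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+g(x)\bigl(f(u)-u\bigr),\qquad 0\le u\le 1.
\end{equation}
Here $g\in C^1(\R)$ is strictly positive and 1-periodic, and $f(s)=\mathbf E(s^{L+1})$, where $L$ takes values in $\{0,1,2,\dots\}$ and $m:=\mathbf EL\in(0,\infty)$.

In the associated branching process, particles move as independent standard Brownian motions. A particle at $y$ dies at rate $g(y)$ and leaves there a number of children distributed as $1+L$. We write $N_t$ for the population at time $t$ and $X_v(t)$ for the position of $v\in N_t$. Under $\P_x$, with expectation $\E_x$, the process starts from one particle at $x$.

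A \emph{pulsating travelling wave} with speed $\nu>0$ is a classical solution of \eqref{KPP} on $\R^+\times\R$ such that
\begin{equation}\label{wave}
u\Bigl(t+\frac1\nu,x+1\Bigr)=u(t,x),\qquad \lim_{x\to-\infty}u(t,x)=0,\qquad \lim_{x\to+\infty}u(t,x)=1.
\end{equation}
For $\nu<0$ the two limits are interchanged. We always extend $u$ to $\R\times\R$ by the first relation in \eqref{wave}.

The asymptotics and uniqueness of such waves were proved analytically by Hamel \cite{H08} and by Hamel and Roques \cite{HR}. They work in a much more general geometry, but need $f'$ to be H\"older continuous near $1$. Ren, Song and Yang \cite{RSYb} replaced this assumption by logarithmic moment conditions on $L$. Their proof uses changes of measure, Bessel processes, couplings of diffusions and stopping lines, together with the existence and non-degeneracy theorems of their earlier paper \cite{RSYa}. We prove the results of \cite{RSYb} without any of these.

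To state them, let $\gamma(\lambda)$ be the principal eigenvalue of
\begin{equation}\label{eigen}
\frac12\psi_{xx}-\lambda\psi_x+\Bigl(\frac12\lambda^2+mg\Bigr)\psi=\gamma(\lambda)\psi,\qquad \psi(x+1,\lambda)=\psi(x,\lambda),
\end{equation}
with eigenfunction $\psi(\cdot,\lambda)>0$ satisfying $\int_0^1\psi(x,\lambda)\,dx=1$. The minimal speed is
\[
\nu^*:=\min_{\lambda>0}\frac{\gamma(\lambda)}{\lambda}=\frac{\gamma(\lambda^*)}{\lambda^*}.
\]

\begin{thrm}\label{T1}
Assume $\mathbf E(L\log^+L)<\infty$. Let $\nu=\gamma(\lambda)/\lambda>\nu^*$ with $\lambda\in(0,\lambda^*)$. For every pulsating travelling wave $u$ with speed $\nu$ there is $\beta>0$ such that, uniformly in $y\in[0,1]$,
\[
1-u\Bigl(\frac{y-x}{\nu},y\Bigr)\sim\beta e^{-\lambda x}\psi(y,\lambda)\quad\text{as }x\to+\infty.
\]
\end{thrm}

\begin{thrm}\label{T2}
Assume $\mathbf E(L(\log^+L)^2)<\infty$. For every pulsating travelling wave $u$ with speed $\nu^*$ there is $\beta>0$ such that, uniformly in $y\in[0,1]$,
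\[
1-u\Bigl(\frac{y-x}{\nu^*},y\Bigr)\sim\beta xe^{-\lambda^*x}\psi(y,\lambda^*)\quad\text{as }x\to+\infty.
\]
\end{thrm}

The additive and derivative martingales are
\[
W_t(\lambda)=e^{-\gamma(\lambda)t}\sum_{v\in N_t}e^{-\lambda X_v(t)}\psi(X_v(t),\lambda),\qquad
\partial W_t(\lambda)=-\frac{\partial}{\partial\lambda}W_t(\lambda).
\]
Their $\P_x$-almost sure limits are denoted by $W(\lambda,x)$ and $\partial W(\lambda,x)$. The first exists because $W_t(\lambda)\geq0$. The existence of the second, in the case used below, comes out of the proof.

\begin{thrm}\label{T3}
$\mathrm{(i)}$ \textbf{Supercritical case.} Assume $\mathbf E(L\log^+L)<\infty$, and let $\nu=\gamma(\lambda)/\lambda$ with $0<|\lambda|<\lambda^*$, so that $|\nu|>\nu^*$. The pulsating travelling waves with speed $\nu$ are exactly the time-shifts of
\[
u(t,x)=\E_x\exp\bigl\{-e^{\gamma(\lambda)t}W(\lambda,x)\bigr\}.
\]

$\mathrm{(ii)}$ \textbf{Critical case.} Assume $\mathbf E(L(\log^+L)^2)<\infty$. The pulsating travelling waves with speed $\pm\nu^*$ are exactly the time-shifts of
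\[
u(t,x)=\E_x\exp\bigl\{\mp e^{\gamma(\lambda^*)t}\partial W(\pm\lambda^*,x)\bigr\}.
\]
\end{thrm}

\begin{remark}\label{R1}
It suffices to consider positive speeds. The reflection $x\mapsto-x$ replaces $g$ by $g(-\cdot)$ and $\nu$ by $-\nu$, and leaves the even function $\gamma$ unchanged. It turns $\psi(x,\lambda)$, $W_t(\lambda)$ and $\partial W_t(\lambda)$ into $\psi(-x,-\lambda)$, $W_t(-\lambda)$ and $-\partial W_t(-\lambda)$. This accounts for the sign at speed $-\nu^*$, which is omitted in the arXiv statement of \cite[Theorem 1.3]{RSYb}. It also gives Theorems \ref{T1} and \ref{T2} for negative speeds, with $\lambda<0$, $x\to-\infty$, and $|x|$ in place of the prefactor $x$.
\end{remark}

In \cite{H08,HR} and in \cite{RSYb}, the tail of an arbitrary wave is determined first, and uniqueness is deduced from it. Recent work on multitype processes \cite{LRSY} and on periodic lattices \cite{HW} also begins with information on the tail. We reverse this order. We construct one wave whose tail is known, and compare an arbitrary wave directly with its time-shifts. The difference of two ordered waves solves a homogeneous linear equation, so Harnack's inequality applies to it, and no a priori decay estimate is needed.

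The ingredients have classical sources. Subtracting the largest admissible minorant and applying Harnack's inequality is the usual route to theorems of Liouville and B\^ocher type; see \cite{GS}. Harnack's inequality is combined with the pulsating relation in \cite{H08}. Lemma \ref{compare} is the standard ratio argument for concave problems \cite{Kr}. Fronts are built from solutions of the linearized equation in, for example, \cite{Z,NR}, and \cite{Z} does this under an integral condition on the nonlinearity. The function $h$ below is taken from \cite{RSYa}, and the last step of Section \ref{S4} follows \cite{LS,Harris}.

\section{Preliminaries}

From now on $\nu\ge\nu^*$ is fixed, and $\lambda\in(0,\lambda^*]$ satisfies $\gamma(\lambda)=\lambda\nu$. We put
\[
k=0\ \text{ if }\nu>\nu^*,\qquad k=1\ \text{ if }\nu=\nu^*,
\]
and assume $\mathbf E(L(\log^+L)^{k+1})<\infty$.

\subsection{The eigenfunction and the linearized equation}

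We use the following standard facts about \eqref{eigen}; see \cite[Section 2]{RSYa}. The function $\gamma$ is positive, analytic, even and strictly convex. The minimizer $\lambda^*$ is unique, and $\gamma'(\lambda)\le\gamma(\lambda)/\lambda$ on $(0,\lambda^*]$, with equality only at $\lambda^*$. Equation \eqref{eigen} may be differentiated in $\lambda>0$. In particular $\gamma'(\lambda)>0$, and
\[
\delta:=\nu-\gamma'(\lambda)
\]
is positive if $k=0$ and zero if $k=1$. We abbreviate $\gamma(\lambda)$ to $\gamma$ and define
\begin{gather*}
\phi(x)=e^{-\lambda x}\psi(x,\lambda),\qquad h(x)=x-\frac{\psi_\lambda(x,\lambda)}{\psi(x,\lambda)},\\
H(t,x)=e^{\gamma t}\phi(x),\qquad \ell(t,x)=h(x)-\nu t.
\end{gather*}
Call a function on $\R^2$ \emph{pulsating} if it is invariant under $(t,x)\mapsto(t+1/\nu,x+1)$. Both $H$ and $\ell$ are pulsating, and $He^{\lambda\ell}$ is bounded above and below by positive constants.

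Let $\cP=\partial_t-\frac12\partial_x^2-mg$. By \eqref{eigen}, $\cP H=0$. Differentiating in $\lambda$ gives $\cP\bigl((h-\gamma'(\lambda)t)H\bigr)=0$, that is,
\[
\tfrac12h''+(\phi'/\phi)h'=-\gamma'(\lambda).
\]
Thus $(\phi^2h')'=-2\gamma'(\lambda)\phi^2<0$. Since $\phi^2h'\to0$ at $+\infty$, the periodic function $h'$ is strictly positive. The same equation gives, for any $C^2$ function $G$,
\begin{equation}\label{chain}
\cP\bigl(G(\ell)H\bigr)=-\Bigl(\frac12(h')^2G''(\ell)+\delta G'(\ell)\Bigr)H.
\end{equation}

We write $\Gamma_r=\{(t,x):\ell(t,x)=r\}$. Limits as $\ell\to\pm\infty$ are understood to be uniform on these curves.

\subsection{The nonlinear term}

Put $F(w)=1-w-f(1-w)$. Summing a geometric series, we find
\[
F(w)=w\bigl(m-A(w)\bigr),\qquad A(w):=\mathbf E\sum_{j=1}^L\bigl(1-(1-w)^j\bigr).
\]
The function $A$ is smooth on $(0,1)$. It is concave and strictly increasing on $[0,1]$, with $A(0)=0$ and $A(1)=m$. So $F>0$ on $(0,1)$, and $F$ is Lipschitz because $-1\le F'\le m$. Moreover $A(w)\le\mathbf E(L\min\{1,Lw\})$. Splitting the integral at $r=c^{-1}\log^+L$, we get for each $c>0$
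\begin{equation}\label{moment}
\int_0^\infty r^kA(e^{-cr})\,dr\le C_c\,\mathbf E\bigl(L(1+\log^+L)^{k+1}\bigr)<\infty.
\end{equation}
This is the only use of the moment condition.

In terms of $w=1-u$, equation \eqref{KPP} reads
\begin{equation}\label{weq}
w_t=\frac12w_{xx}+gF(w),\qquad\text{or equivalently}\qquad \cP w=-gA(w)w.
\end{equation}
A \emph{solution} will mean a classical solution of \eqref{weq} with values in $[0,1]$. A \emph{wave} will mean a pulsating solution on $\R^2$ with $w(t,-\infty)=1$ and $w(t,+\infty)=0$ for all $t$.

We use three textbook properties of \eqref{weq}. The Cauchy problem has a unique solution for continuous data with values in $[0,1]$. The parabolic comparison principle holds. By interior estimates, a pointwise limit of solutions is a solution.

\subsection{Two comparison lemmas}

\begin{lemma}\label{harnack}
There is a constant $C$ such that, for any pulsating solutions $w_1\le w_2$ and any $r\in\R$,
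\[
\sup_{\Gamma_r}(w_2-w_1)\le C\inf_{\Gamma_r}(w_2-w_1).
\]
Every wave $w$ is strictly positive and tends to $1$ as $\ell\to-\infty$.
\end{lemma}

\begin{proof}
The function $d=w_2-w_1$ is bounded and satisfies $|d_t-\frac12d_{xx}|\le Md$, where $M=\|g\|_\infty\max\{1,m\}$. Hence, with $p_t$ the heat kernel,
\begin{equation}\label{heat}
e^{-Mt}\,p_t*d(0,\cdot)\le d(t,\cdot)\le e^{Mt}\,p_t*d(0,\cdot),\qquad t>0.
\end{equation}
Take $(t,x)$ and $(t',x')$ in $\Gamma_r$. As $d$ and $\ell$ are pulsating, we may suppose that $\nu t\in[1,2]$ and $\nu t'\in[3,4]$. Then $|x'-x|\le3/\min h'$. The Cauchy--Schwarz inequality
\[
\frac{(x'-y)^2}{t'}\le\frac{(x-y)^2}{t}+\frac{(x'-x)^2}{t'-t}
\]
gives $p_t(x-y)\le2e^{\nu(x'-x)^2/2}p_{t'}(x'-y)$ for all $y$. By \eqref{heat}, $d(t,x)\le Cd(t',x')$.

Now let $w$ be a wave. For the pair $(0,w)$, \eqref{heat} shows that $w>0$ for $t>0$, and hence everywhere. For the pair $(w,1)$, we obtain
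\[
\sup_{\Gamma_r}(1-w)\le C\bigl(1-w(0,h^{-1}(r))\bigr)\to0\quad\text{as }r\to-\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{compare}
Let $w_1$ be a pulsating solution and $w_2$ a wave. If $w_1\le w_2$ on $\Gamma_{r_n}$ for some sequence $r_n\to+\infty$, then $w_1\le w_2$ on $\R^2$.
\end{lemma}

\begin{proof}
Otherwise $\theta:=\sup_{\{\ell\le r_n\}}w_1/w_2>1$ for some $n$. The ratio is continuous and pulsating. It is at most $1$ on $\Gamma_{r_n}$, and at most $1/w_2$, which tends to $1$ as $\ell\to-\infty$. So the supremum is attained at a point with $\ell<r_n$. At this point $w_1=\theta w_2>w_2$, and $w_1-\theta w_2$ has a local maximum. Therefore
\[
0\le\Bigl(\partial_t-\frac12\partial_x^2\Bigr)(w_1-\theta w_2)=gw_1\bigl(A(w_2)-A(w_1)\bigr)<0,
\]
a contradiction.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{prop}\label{model}
There is a wave $U$ such that $U\sim\ell^kH$ as $\ell\to+\infty$.
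\end{prop}

\begin{proof}
\textbf{Step 1} We construct a lower barrier. Fix $c\in(0,\lambda)$, and if $k=0$ require also that $c\max(h')^2\le\delta$. Put $a(r)=A(e^{-cr})$. Concavity gives $wA'(w)\le A(w)$, so $a'\ge-ca$. For $r_0>0$, let $I=\int_{r_0}^\infty r^ka(r)\,dr$ and define $G$ on $[r_0,\infty)$ by
\[
G^{(k+1)}(r)=\frac{r^ka(r)}{I},\qquad G(r_0)=G^{(k)}(r_0)=0.
\]
Then $G^{(k)}$ increases from $0$ to $1$. Hence $0\le G(r)\le r^k$, and $G(r)\sim r^k$ as $r\to\infty$. Also
\begin{equation}\label{Gineq}
\frac12(h')^2G''(r)+\delta G'(r)\ge\frac{\kappa}{I}\,r^ka(r).
\end{equation}
For $k=0$ this holds with $\kappa=\delta/2$, because $G''\ge-cG'$. For $k=1$ it holds with $\kappa=\frac12\min(h')^2$.

By \eqref{moment}, $I\to0$ as $r_0\to\infty$. Fix $r_0$ so large that $\kappa/I\ge\|g\|_\infty$ and $\ell^kH\le e^{-c\ell}$ on $\{\ell\ge r_0\}$. Let $\underline w=G(\ell)H$ on this set and $\underline w=0$ elsewhere. On $\{\ell>r_0\}$ we have $\underline w\le\ell^kH\le e^{-c\ell}$, so \eqref{chain} and \eqref{Gineq} yield
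\[
\cP\underline w\le-\|g\|_\infty A(e^{-c\ell})\,\ell^kH\le-gA(\underline w)\,\underline w.
\]
Thus $\underline w$ is a subsolution of \eqref{weq} on $\{\ell>r_0\}$, and it vanishes on $\Gamma_{r_0}$. By comparison, a solution which is above $\underline w$ at some time stays above it.

\textbf{Step 2} We construct an upper barrier. Choose $K\ge1/\lambda$ such that $KH\ge1$ on $\{\ell\le0\}$, and put
\[
\overline w=\min\bigl\{1,(K+\ell^+)^kH\bigr\}.
\]
This function is pulsating and $\overline w\ge\underline w$. It is non-decreasing in $t$, since $\gamma K\ge\nu$.

A solution $w$ which is below $\overline w$ at some time stays below it. Indeed, $\cP w\le0$, while $\cP\bigl((K+\ell)^kH\bigr)=0$ by \eqref{chain}. If $k=0$, we compare $w$ with $H$ on the whole line. If $k=1$, then $\overline w=1$ on $\{\ell\le0\}$, and we compare $w$ with $(K+\ell)H$ on $\{\ell\ge0\}$.

\textbf{Step 3} Let $w_s$ be the solution on $t>-s$ with $w_s(-s,\cdot)=\overline w(-s,\cdot)$. By Steps 1 and 2, $\underline w\le w_s\le\overline w$, and consequently $w_s$ is non-increasing in $s$. Its limit $U$ as $s\to\infty$ is a solution on $\R^2$ with $\underline w\le U\le\overline w$. Hence $U\sim\ell^kH$ as $\ell\to+\infty$, and in particular $U(t,+\infty)=0$. Since $\overline w$ is pulsating and non-decreasing in $t$,
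\[
w_s(t+1/\nu,x+1)=w_{s+1/\nu}(t,x),\qquad w_s(t+T,x)\ge w_{s+T}(t,x)\quad(T\ge0).
\]
So $U$ is also pulsating and non-decreasing in $t$.

The limit $q(x)=\lim_{t\to\infty}U(t,x)$ is a stationary solution, so $q''=-2gF(q)\le0$. Being bounded and concave, $q$ is a constant, and $F(q)=0$. As $\underline w\not\equiv0$, we must have $q=1$. The convergence is uniform on $[0,1]$ by Dini's theorem. Now $U(t,x)=U(t+n/\nu,x+n)$ with $n=-\lfloor x\rfloor$ gives $U(t,-\infty)=1$.
\end{proof}

For $b>0$ define the wave $U_b(t,x)=U(t+\gamma^{-1}\log b,x)$, and put $U_0=0$. By Proposition \ref{model},
\begin{equation}\label{shift}
U_b/U\to b\quad\text{as }\ell\to+\infty.
\end{equation}
At each point, $U_b$ is continuous in $b\in[0,\infty)$ and tends to $1$ as $b\to\infty$.

\begin{prop}\label{unique}
Every wave $w$ equals $U_\beta$ for some $\beta\in(0,\infty)$.
\end{prop}

\begin{proof}
Let $\beta=\liminf_{\ell\to+\infty}w/U\in[0,\infty]$. If $0\le b<\beta$, then by \eqref{shift} $U_b\le w$ on $\Gamma_r$ for all large $r$. By Lemma \ref{compare}, $U_b\le w$ everywhere. Since $w\not\equiv1$, it follows that $\beta<\infty$. Letting $b\uparrow\beta$ gives $U_\beta\le w$, which is trivially true also when $\beta=0$.

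Choose points $z_n\in\Gamma_{r_n}$ with $r_n\to+\infty$ and $w(z_n)/U(z_n)\to\beta$. Lemma \ref{harnack}, applied to the pairs $(U_\beta,w)$ and $(0,U)$, gives
\[
\sup_{\Gamma_{r_n}}\frac{w-U_\beta}{U}\le C^2\,\frac{w(z_n)-U_\beta(z_n)}{U(z_n)}\longrightarrow0.
\]
So for any $b>\beta$, \eqref{shift} shows that $w\le U_b$ on $\Gamma_{r_n}$ for all large $n$. By Lemma \ref{compare}, $w\le U_b$ everywhere. Letting $b\downarrow\beta$, we conclude that $w=U_\beta$. Finally $\beta>0$, because $w\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
By Propositions \ref{model} and \ref{unique} and by \eqref{shift}, $1-u=U_\beta\sim\beta\ell^kH$ as $\ell\to+\infty$. At the point $((y-x)/\nu,y)$ we have $H=e^{-\lambda x}\psi(y,\lambda)$ and $\ell=x+h(y)-y$. As $h(y)-y$ is bounded, both theorems follow, uniformly in $y\in\R$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}

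Existence and uniqueness are given by Propositions \ref{model} and \ref{unique}, so it remains to identify $U$. We need two basic facts about the branching process; see \cite{Mc,RSYa}. The first is that $W_t(\lambda^*)$ is a non-negative martingale. The second is McKean's formula: for continuous $u_0:\R\to[0,1]$, the solution of \eqref{KPP} with initial value $u_0$ is $\E_x\prod_{v\in N_t}u_0(X_v(t))$.

\begin{lemma}\label{minimum}
$\P_x$-almost surely, $\min_{v\in N_s}\ell(-s,X_v(s))\to+\infty$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Put $R_s=\min_{v\in N_s}X_v(s)$. We must show that $R_s+\nu s\to+\infty$. We have
\begin{equation}\label{Rs}
e^{-\lambda^*(R_s+\nu^*s)}\min_y\psi(y,\lambda^*)\le W_s(\lambda^*)\longrightarrow W(\lambda^*,x)<\infty,
\end{equation}
which settles the case $\nu>\nu^*$.

Let $\nu=\nu^*$. By McKean's formula, $1-\E_x\exp\{-e^{\gamma t}W_{t+n}(\lambda^*)\}$ is the solution of \eqref{weq} which starts from $1-e^{-H(-n,\cdot)}$ at time $-n$. Letting $n\to\infty$, we see that
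\[
w(t,x):=1-\E_x\exp\{-e^{\gamma t}W(\lambda^*,x)\}
\]
is a solution on $\R^2$. It is pulsating, since $W(\lambda^*,x+1)$ has the law of $e^{-\lambda^*}W(\lambda^*,x)$. By Fatou's lemma, $w\le H$, and $H/U\to0$ as $\ell\to+\infty$ because $k=1$. Lemma \ref{compare} therefore gives $w\le U_b$ for every $b>0$. Hence $w=0$ and $W(\lambda^*,x)=0$ almost surely, and \eqref{Rs} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Remark \ref{R1} we may take $\nu>0$. Put
\[
D_s=\sum_{v\in N_s}(\ell^kH)(-s,X_v(s)),\qquad M_s(t)=\prod_{v\in N_s}\bigl(1-U(t-s,X_v(s))\bigr).
\]
Then $D_s=W_s(\lambda)$ if $k=0$, and $D_s=\partial W_s(\lambda^*)$ if $k=1$. By McKean's formula and the branching property, $(M_s(t))_{s\ge0}$ is a bounded $\P_x$-martingale with mean $1-U(t,x)$.

For fixed $t$, Proposition \ref{model} gives
\[
-\log\bigl(1-U(t-s,y)\bigr)\sim e^{\gamma t}(\ell^kH)(-s,y)\quad\text{as }\ell(-s,y)\to+\infty.
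\]
By Lemma \ref{minimum}, this applies to all particles at once when $s$ is large, and all terms of $D_s$ are then positive. Thus, almost surely,
\[
-\log M_s(t)=(1+o(1))\,e^{\gamma t}D_s\quad\text{as }s\to\infty.
\]
Since $M_s(0)$ converges, $D_s$ has an almost sure limit $D\in[0,\infty]$. By bounded convergence,
\[
1-U(t,x)=\E_x\exp\{-e^{\gamma t}D\}.
\]
Letting $t\to\pm\infty$ shows that $0<D<\infty$ almost surely. So $1-U$ is the function displayed in the theorem. Its time-shifts are pulsating travelling waves with speed $\nu$, and by Proposition \ref{unique} there are no others.
\end{proof}

\end{document}
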